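# All abelian runs of a given period length in linear time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fici, Kociumaka, Lecroq, Lefebvre and Prieur-Gaston compute online, in $O(n)$ time, the abelian runs of a word that have one prescribed period of norm $p$. For all periods of norm $p$ they need $O(np)$ time. We compute the abelian runs of all periods of norm $p$ online, in $O(n)$ time and $O(p)$ space. The algorithm is deterministic for constant alphabets and randomized in general. We also solve the single-period problem deterministically in real time, and list all abelian runs in deterministic $O(n^2)$ time over any integer alphabet. Lower bounds show that the $O(p)$ space and the $O(n^2)$ time are optimal in the worst case.

## 1. Introduction

### Definitions and model

Let $w=w[0]\cdots w[n-1]$ be a word over $\{0,\dots,\sigma-1\}$, where $\sigma\le n^{O(1)}$. We identify the fragment $w[i]\cdots w[j-1]$ with the interval $[i,j)$ and write $\Pi[i,j)$ for its Parikh vector (its vector of letter counts). Vectors are compared componentwise. The *norm* of a vector is the sum of its entries.

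Let $P$ have norm $p\ge1$. A *$P$-factorization* of $[i,j)$ is a sequence of *cuts* $i\le c_0<\dots<c_k\le j$, with $k\ge0$, such that:

- each of the $k$ *cores* $[c_t,c_{t+1})$ has Parikh vector $P$;
- the *head* $[i,c_0)$ and the *tail* $[c_k,j)$ are shorter than $p$ and have Parikh vectors at most $P$.

A fragment is *$P$-periodic* if it has a $P$-factorization with at least two cores. It is an *abelian run with period $P$* if it is $P$-periodic and neither of its one-letter extensions is. *Anchored runs* are defined in the same way, with the residue of the cuts modulo $p$ held fixed. We report a run by its endpoints and the position of a core.

We use the word RAM with $\Theta(\log n)$-bit words. Space is measured in words and excludes the write-only output. Large arrays are initialized lazily [1, Exercise 2.12]. In asymptotic bounds, $\log x$ means $\max(1,\log_2x)$.

An *online* algorithm makes one pass, in rounds $j=0,\dots,n$. In round $j$ it receives $w[j]$ (an end marker if $j=n$) and must report the runs of the form $[i,j)$.

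### Previous results

Matsuda, Inenaga, Bannai and Takeda [12] compute all anchored runs in $O(n^2)$ time and space. Fici, Lecroq, Lefebvre and Prieur-Gaston [8] compute the abelian runs with one given period online in $O(np)$ time. The best worst-case bounds that I know of are due to Fici, Kociumaka, Lecroq, Lefebvre and Prieur-Gaston [7]:

| Problem | Time | Space |
|---|---|---|
| One given period, online (main theorem of [7]) | $O(n)$; one letter may cost $\Theta(p)$ | $O(\sigma+p)$; randomized $O(p)$ |
| All periods of norm $p$, online (abelian or anchored runs) | $O(np)$ | $O(p(\sigma+p))$; randomized $O(p^2)$ |
| All periods, offline | $O(n^2\log\sigma)$; randomized $O(n^2)$ | quadratic |

For constant alphabets, Kociumaka, Radoszewski and Wiśniewski [11] give offline algorithms for several abelian problems, including runs, that are subquadratic apart from the output size. The output itself can be quadratic (Theorem 4).

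### New results

The main theorem handles all periods of norm $p$ together, within the bounds that [7] needs for a single period.

**Theorem 1.** Given $p$, all abelian runs whose period has norm $p$ can be reported online, each exactly once:

- **(a)** over any alphabet, in $O(n)$ expected time and $O(p)$ space, with error probability at most $n^{-c}$ for any fixed $c$;
- **(b)** over a constant alphabet, deterministically in $O(n)$ time and $O(p)$ space;
- **(c)** over any alphabet, deterministically in $O(n\log\min(\sigma,p))$ time and $O(\sigma+p^{1+\varepsilon})$ space, for any fixed $\varepsilon>0$.

Moreover, **(d)** all anchored runs whose period has norm $p$ can be reported online over any alphabet, deterministically in $O(n)$ time and $O(\sigma+p)$ space.

The single-period theorem of [7] can also be made real-time.

**Theorem 2.** Given $P$ of norm $p$, after $O(\sigma+p)$ preprocessing, the abelian runs with period $P$ can be reported online and deterministically in $O(1)$ worst-case time per letter and $O(\sigma+p)$ space.

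**Theorem 3.** All abelian runs of a word can be listed deterministically in $O(n^2)$ time and $O(n\log\sigma)$ space.

**Theorem 4.**

- **(a)** Some binary word of length $n$ has at least $n^2/128-O(n)$ abelian runs.
- **(b)** Let $p$ be even and $n\ge8p$. An online algorithm that reports the abelian runs with period $(p/2,p/2)$ in binary words of length at most $n$ needs $\Omega(p\log(n/p))$ bits, even with error probability $1/3$. The same holds for reporting the abelian runs of all periods of norm $p$.

Thus the time in Theorem 3 is optimal, and Theorem 1(a,b) is optimal in both time and space for even $p\le n^{1-\Omega(1)}$. Quadratic examples for abelian repetitions and anchored runs go back to [6, 12]. Theorem 4(a) supplies one for the stricter notion used here.

I do not obtain deterministic linear time for the abelian runs in Theorem 1 over unbounded alphabets. The only step where this fails is recognizing equal Parikh vectors (Section 5.2).

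## 2. Chains

The first lemma is from [7]. We include its short proof.

**Lemma 5.** A $P$-periodic fragment is an abelian run with period $P$ if and only if it is not properly contained in a fragment that has a $P$-factorization.

*Proof.* The "if" part is immediate. Conversely, suppose that a $P$-periodic fragment $[i,j)$ is properly contained in such a fragment. By symmetry, assume that the latter contains $[i-1,j)$. Restricting its cuts gives a $P$-factorization of $[i-1,j)$, with first cut $y$.

Let $x$ be the first cut of a factorization of $[i,j)$ with at least two cores. If $y\le x$, then $y+2p\le j$, so the restricted factorization has at least two cores. If $y>x$, then $[i-1,x)$ is a prefix of the head $[i-1,y)$, so it is a valid head for the cuts of $[i,j)$. In both cases $[i-1,j)$ is $P$-periodic. ∎

Fix $p$. For $0\le x\le n-p$, *block* $x$ is the fragment $[x,x+p)$, and $V_x$ is its Parikh vector. Define

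$$
\ell(x)=\min\{i\ge0:\Pi[i,x)\le V_x\},\qquad
r(x)=\max\{j\le n:\Pi[x+p,j)\le V_x\}.
$$

Comparing norms gives $\ell(x)\ge x-p$, with equality exactly when block $x-p$ exists and has vector $V_x$. Likewise $r(x)\le x+2p$, with equality exactly when block $x+p$ exists and has vector $V_x$.

A *chain* is a maximal sequence of blocks $f,f+p,\dots,g$ with a common vector $P$. It is *long* if it has at least two blocks. Its *extent* is $[L,R)=[\ell(f),r(g))$. By maximality,

$$
f-p<L\le f,\qquad g+p\le R<g+2p. \tag{1}
$$

The extent has a $P$-factorization whose cores are the blocks of the chain. Conversely, a fragment having a $P$-factorization with at least one core lies inside the extent of the chain containing those cores. Hence anchored runs correspond bijectively to long chains, and Lemma 5 gives the following.

**Corollary 6.** A fragment is an abelian run with period $P$ if and only if it is the extent of a long chain with vector $P$ and is not properly contained in the extent of any chain with vector $P$.

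Finally, let $\operatorname{pred}(x)$ be the largest block $x'\in[x-p,x)$ with $V_{x'}=V_x$, if one exists.

The plan is to learn each right end $R$ in round $R$, and each left end $L$ only in round $L+2p$. No run starting at $L$ or later can end before that round. The delay lets us avoid a priority queue, and it delivers the chains sorted by left end.

## 3. Two data structures

We use the following case of the Gabow–Tarjan theorem on union–find with a known union tree [9].

**Fact 7.** Start with the set $\{0,\dots,k-1\}$. An *extraction* lists and deletes all remaining elements of a given interval. Any online sequence of $q$ extractions takes deterministic $O(1+k+q)$ time and $O(1+k)$ space, including initialization.

Here the union tree is the path $0,\dots,k$. A deleted element is united with its right neighbour, and *find* returns the next remaining element.

The next lemma is the main tool. Its buckets resemble those of a radix heap, but elements are never moved between buckets.

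**Lemma 8 (deferred maxima).** Let $m\ge2$ be a power of two. Sets $S_y\subseteq\{y+1,\dots,m-1\}$ are revealed in steps $y=0,\dots,m-1$. Step $y$ supplies the insertions and deletions that turn $S_{y-1}$ into $S_y$, where $S_{-1}=\emptyset$. Let $U$ be the total number of these changes. In $O(m+U)$ total time and space, a deterministic algorithm can output, in each step $t$, all $y$ with $S_y\neq\emptyset$ and $\max S_y=t$.

*Proof.* Store the current set as a bit vector, packed into words of $\log_2m$ bits. Tables built in $O(m)$ time give the number of ones and the highest one in such a word.

Consider the complete binary tree with leaves $0,\dots,m-1$. For an internal node $v$, let $I_v$ and $J_v$ be the leaf intervals of its left and right children. Call $v$ *active* in the steps $y\in I_v$.

In step $y$, at most one node of each height is active. The intervals $J_v$ of the active nodes partition $\{y+1,\dots,m-1\}$, and higher nodes have intervals further to the right. The active node with $t\in J_v$ is found in constant time from the highest bit of $y\text{ xor }t$.

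Each active node keeps the number of current elements in $J_v$ and a chronological log. A bit mask records the heights whose active node has a nonzero count. Step $y$ is as follows.

1. If $y>0$, there is exactly one node $v$ with $\min J_v=y$, and it has just ceased to be active. Clear its bit in the mask and *resolve* it: for every query $z$ in its log, compute $\max S_z$ and put $z$ in the output list with that index. Then print output list $y$.
2. For each node that becomes active, initialize its count by scanning $J_v$ in the bit vector.
3. Apply the changes to the bit vector. Append each change of an element $t>y$ to the log of the active node with $t\in J_v$. Keep the counts and the mask up to date.
4. If $S_y\neq\emptyset$, append "query $y$" to the log of the highest active node with a nonzero count.

A query $y$ goes to the node $v$ with $\max S_y\in J_v$. That node is resolved in step $\min J_v\le\max S_y$, so the answer is printed in the required step.

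It remains to resolve a node $v$ whose log has $\lambda_v$ entries. Call an element of $J_v$ *touched* if the log contains a change to it. Membership of the other elements was constant while $v$ was active, so only the largest untouched member matters.

Mark the touched elements in a second bit vector. One scan of both vectors over $J_v$ lists the touched elements in decreasing order and finds the largest untouched member, if there is one.

Number the queries in the log consecutively. One pass over the log, with a scratch array indexed by elements, gives for each touched element the intervals of queries during which it was present. An element whose first change is a deletion was present from the start. There are at most $\lambda_v$ such intervals. Give the largest untouched member the interval of all queries.

Now process these elements in decreasing order, and extract their intervals from the set of queries using Fact 7. Each query is extracted by its maximum. Finally, clear the marks and scratch entries.

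The work for $v$, including its activation, is $O(1+\lambda_v+|J_v|/\log m)$. There are $m-1$ internal nodes, $\sum_v\lambda_v\le U+m$, and $\sum_v|J_v|=\frac m2\log_2m$. The total is $O(m+U)$. ∎

## 4. Computing heads and tails

We may assume $n\ge2p$: buffer the input until $2p$ letters have arrived, and report nothing if it ends earlier.

**Reducing the alphabet.** We may also assume $\sigma\le2p$. Otherwise, recode the input online with $2p$ codes. If $w[j]$ occurs among the preceding $2p-1$ letters, reuse its code. If not, take a code unused by those letters.

Two positions at distance less than $2p$ then have equal codes exactly when they have equal letters. Each value of $\ell$, $r$ and $\operatorname{pred}$ depends only on equalities within $2p$ consecutive positions, so recoding preserves these functions. They are all that Section 5.1 uses.

Recoding needs occurrence counters, a list of free codes, and a dictionary of at most $2p$ letters. The dictionary is either an array of size $\sigma$, or a hash table of size $O(p)$ with constant expected time per operation. We account for it at the end of Section 5.

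**Groups.** Block $x$ is *born* in round $x+p$. Divide the blocks into groups $[x_0,x_0+p)\cap[0,n-p]$, where $p$ divides $x_0$. Each group is handled by a separate process, which starts in round $x_0+p$ and lasts at most $2p$ rounds.

At most two processes run at once, and we buffer the last $O(p)$ letters for them. It therefore suffices to spend $O(p)$ time and space per group. Within a group, put $i_0=\max(0,x_0-p)$, and let $N_a(i)$ count the letter $a$ in $[i_0,i)$.

**Lemma 9 (tails).** In deterministic $O(n)$ total time and $O(p)$ space, we can list in each round $j$ all blocks $x$ with $r(x)=j$.

*Proof.* Fix a group and put $d_a(x)=2N_a(x+p)-N_a(x)$. For $j\ge x+p$,

$$
\Pi[x+p,j)\le V_x\iff N_a(j)\le d_a(x)\text{ for every }a.
$$

Consequently, if $x+p\le j\le r(x)$ and $j<n$, then

$$
r(x)=j\iff d_a(x)=N_a(j)\text{ for }a=w[j]. \tag{2}
$$

Also $d_a(x+1)=d_a(x)$ unless $a\in\{w[x],w[x+p]\}$. For each letter $a$, cut the group at these places into intervals, called the *pieces* of $a$. The function $d_a$ is constant on each piece, and there are at most $\sigma+2p=O(p)$ pieces in total.

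Build the pieces as blocks are born. Each letter has one unfinished piece, which ends at the latest born block of the group. Store a finished piece of $a$ with value $d$ in a bucket $(a,d)$. In round $j$ all such values lie in $[0,2N_a(j)]$. So one doubling array per letter holds the buckets, in $O(p)$ total time and space.

Keep the blocks of the group in the structure of Fact 7. In round $j<n$, first process the newly born block, if any, and let $a=w[j]$. Extract all pieces in bucket $(a,N_a(j))$. Also extract the unfinished piece of $a$ if its value is $N_a(j)$. In round $n$, extract all remaining born blocks.

By (2) and induction on $j$, block $x$ is extracted exactly in round $r(x)$. Each bucket is scanned at most once, because $N_a$ increases after the scan. Hence there are $O(p)$ extractions. ∎

**Lemma 10 (heads).** In deterministic $O(n)$ total time and $O(p)$ space, we can list in each round $j$ all blocks $x$ that are first in their chain and satisfy $\ell(x)=j-2p$.

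*Proof.* Let $T_x$ consist of the positions $t\in[\max(0,x-p),x)$ such that the letter $w[t]$ occurs more often in $[t,x)$ than in block $x$. If $x<p$, also put $-1$ in $T_x$.

For $\max(0,x-p)\le i\le x$, we have $\Pi[i,x)\not\le V_x$ exactly when $[i,x)$ meets $T_x$. To see this, take the first occurrence in $[i,x)$ of a letter that is in excess. Therefore $T_x$ is nonempty exactly when $x$ is first in its chain, and in that case

$$
\ell(x)=1+\max T_x. \tag{3}
$$

Fix a group and number the occurrences of each letter $1,2,\dots$, starting from position $i_0$. The $k$th occurrence of $a$ lies in $T_x$ exactly when its position is at least $x-p$ and

$$
k\le e_a(x),\qquad\text{where } e_a(x)=N_a(x)-V_x[a]=2N_a(x)-N_a(x+p).
$$

Passing from $x$ to $x+1$ adds two to $e_{w[x]}$, subtracts one from $e_{w[x+p]}$, and removes position $x-p$ from the allowed range. So $T_x$ undergoes at most four changes. They are found in constant time from per-letter arrays of occurrences. The initial set $T_{x_0}$ is computed in $O(p)$ time.

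Apply Lemma 8 with $2p\le m<4p$ and

$$
S_y=\{t+1+p-x_0:t\in T_{x_0+y}\}\quad(0\le y<p),
$$

and with $S_y=\emptyset$ for $y\ge p$. Then $S_y\subseteq\{y+1,\dots,2p-1\}$ and $U=O(p)$.

Execute step $y$ in round $x_0+p+y$, which is when block $x_0+y$ is born. Stop after step $2p-1$ or round $n$. By (3), a first block $x$ is printed in step $\ell(x)+p-x_0$, that is, in round $\ell(x)+2p$. ∎

## 5. Proof of Theorem 1

### 5.1 Selecting the maximal extents

**Proposition 11.** Suppose that $\sigma\le2p$ and that $\operatorname{pred}(x)$ is supplied when block $x$ is born. Then the abelian runs with periods of norm $p$ can be reported online, each once, in deterministic $O(n)$ time and $O(p)$ space. For anchored runs, the same bounds hold without $\operatorname{pred}$.

*Proof.* When block $x$ is born, test whether $V_x=V_{x-p}$ by maintaining the difference of these vectors and its number of nonzero entries. If they are equal, $x$ joins the chain of $x-p$, which is marked long. Otherwise, or if $x<p$, it starts a new chain.

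Also assign $x$ to the *class* of $\operatorname{pred}(x)$, or to a new class if there is no predecessor. Blocks in one class have equal vectors. Conversely, blocks at distance at most $p$ with equal vectors are connected by predecessor links, so they are in one class. In particular, every chain lies in one class.

Each class keeps a doubly linked list of chains. After processing the newly born block, round $j$ performs two steps.

1. Use Lemma 10 to find the chains with $L=j-2p$. Record $L$, and append each such chain to its class list unless it is already marked finished.
2. Use Lemma 9 to find the blocks $x>j-2p$ with $r(x)=j$. These are exactly the last blocks of the chains with $R=j$. Mark those chains finished, and remove them from their lists if present.

Between the two steps, the lists contain exactly the chains with

$$
L+2p\le j\le R, \tag{4}
$$

and each list is sorted by $L$. Every long chain with $R=j$ satisfies (4), so its left end is known. Reporting these chains solves the anchored problem, which needs no classes.

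By (1), a chain satisfying (4) has $f<j-p$ and $g>j-2p$. It therefore has a block in $(j-2p,j-p]$. So two chains satisfying (4) are in the same list exactly when they have the same vector.

Consider a long chain with extent $[L,j)$. Every chain whose extent contains $[L,j)$ satisfies (4). Let $\mu$ and $\mu'$ be the least left ends in the chain's list before and after step 2, with $\mu'=\infty$ if the list becomes empty.

An extent $[L',R')$ properly contains $[L,j)$ exactly when either $L'<L$ and $R'\ge j$, or $L'\le L$ and $R'>j$. By Corollary 6, our extent is an abelian run with the chain's vector as period exactly when

$$
L=\mu<\mu'.
$$

Both minima are read from the front of the list, so the test takes constant time per finished chain. Chains of one class that pass the test in the same round give the same run. A time stamp on the class suppresses these duplicates.

Each chain is appended and removed at most once, so the total time is $O(n)$. Round $j$ refers only to blocks in $[j-2p,j-p]$ and to their chains and classes. A circular buffer of blocks, with reference counts on the other records, therefore uses $O(p)$ space. ∎

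### 5.2 Computing predecessors

This step uses known techniques. In each group, start from the zero vector, build $V_{i_0}$, and slide to $V_{x_0}$. Then slide once per round through the group. Decrementing before incrementing gives a walk of $O(p)$ unit steps in $\{0,\dots,p\}^\sigma$.

It suffices to find, online, a record that uniquely represents the current vector. That record stores the latest block with this vector, which determines $\operatorname{pred}$.

**(a) Fingerprints.** Choose independent uniform integers $\rho_a\in[0,Q)$, where $Q$ is a power of two with $n^{c+2}\le Q\le n^{O(1)}$. Maintain $\sum_a\rho_aV[a]$ for the current vector $V$, and use it as the key in a table with universal hashing. This takes $O(p)$ expected time and $O(p)$ space per group.

Two distinct vectors have equal fingerprints with probability at most $1/Q$, as is seen by fixing all $\rho_a$ except at one coordinate where the vectors differ. There are at most $2p^2$ pairs of blocks per process, hence at most $2np\le n^2$ overall. The error probability is at most $n^{-c}$.

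**(b) Constant alphabets.** We use the radix tree with neighbour links of Brlek, Koskas and Provençal [5]. The level-$k$ *cell* of $V$ is $\lfloor V/2^k\rfloor$, taken componentwise, for $0\le k\le\lceil\log_2(p+1)\rceil$. The top level has a single cell. Each visited cell has a record with a parent pointer, $2^\sigma$ child slots and $2\sigma$ neighbour slots.

After a unit step $V\to V'$, find the level-$k$ cell of $V'$ from that of $V$ as follows, starting with $k=0$. If the cell is unchanged, or the link in the direction of the step exists, we are done. Otherwise, recursively find the level-$(k+1)$ cell of $V'$, take or create the appropriate child, and store the missing link.

Every call except the deepest creates a link. Any $2^k$ consecutive points of the walk meet at most $2^\sigma$ cells of level $k$. So the number of cells and links, and hence the time, is $\sum_kO(1+p/2^k)=O(p)$ per group.

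**(c) General alphabets.** We use hierarchical naming, as in [3, 10]. Build a balanced binary tree over the coordinates. The name of a leaf is the value of its coordinate. The name of an internal node is obtained from a dictionary that assigns consecutive integers to distinct pairs of child names. By induction, a node has equal names at two times exactly when its subvectors are equal. The name of the root indexes the required record.

Initialization takes $O(\sigma)$ dictionary operations, and a unit step takes $O(\log\sigma)$. Since $\sigma\le2p$, there are $O(p\log p)$ keys of $O(\log p)$ bits. Store them in a trie of degree $\Theta(p^{\varepsilon/2})$ and constant depth, whose nodes are lazily initialized arrays. An operation takes constant time, and the space is $O(p^{1+\varepsilon})$.

Combine these procedures with Proposition 11. For the alphabet reduction, use the hash table in part (a) and the array in parts (b)–(d). This proves Theorem 1. ∎

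## 6. One period in real time: proof of Theorem 2

As in [7], let $b(k)=\min\{i\ge0:\Pi[i,k)\le P\}$. This function is nondecreasing, and $b(k)\ge k-p$.

Let $a=w[k]$, and let $t$ be the $(P[a]+1)$th last occurrence of $a$ in $[0,k+1)$, or $-1$ if there is none. Then $b(k+1)=\max(b(k),t+1)$. A circular buffer of $P[a]+1$ positions for each letter therefore gives $b$ in constant worst-case time per letter.

Call $k$ *full* if $b(k)=k-p$, that is, if $k\ge p$ and $\Pi[k-p,k)=P$. Define

$$
F(k)=\begin{cases}F(k-p)&\text{if $k$ is full},\\ k&\text{otherwise},\end{cases}
\qquad B(k)=b(F(k)),\qquad M(j)=\min_{b(j)\le k\le j}B(k).
$$

We store $F$ and $B$ for the last $O(p)$ indices. When $k$ is full, both values are copied from index $k-p$.

For $k\in[b(j),j]$, the cuts $F(k),F(k)+p,\dots,k$ give a $P$-factorization of $[B(k),j)$, after adding the cut $j$ if $j-k=p$. Conversely, if a $P$-factorization of $[i,j)$ has last cut $k$, then $k\ge b(j)$ and $i\ge B(k)$. So $M(j)$ is the least $i$ for which $[i,j)$ has a $P$-factorization.

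By Lemma 5, the only possible run with right end $j$ is $[M(j),j)$. It is a run exactly when both of the following hold:

1. $B(k)=M(j)$ for some $k\in[\max(b(j),M(j)+2p),\,j]$;
2. $j=n$ or $M(j+1)>M(j)$.

Indeed, because a head is shorter than $p$, the first condition says that some factorization has at least two cores. The second excludes containing fragments that extend further right.

Since $b$ is nondecreasing, an index minimizing $F$ on a range also minimizes $B$. It remains to support two operations in constant worst-case time: append $F(k)$, and find a minimizer of $F$ on a suffix of at most $p+1$ indices. We use the standard combination of bit masks and a sparse table [2, 4]. The recurrence for $F$ lets us update the masks without amortization.

For $p<4$, scan the range. Otherwise put $h=\lceil\frac12\log_2p\rceil$, so that $2h\le p$. Maintain the following $2h$-bit masks, always restricted to $d\le k$:

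$$
\begin{aligned}
D_k&=\{d\in[1,2h):k-d\text{ is not full}\},\\
C_k&=\{d\in[1,2h):F(k-d)>F(k)\},\\
Z_k&=\{d\in[0,2h):k-d\text{ minimizes }F\text{ on }[k-d,k]\}.
\end{aligned}
$$

The mask $D_k$ is updated by a shift. If $k$ is not full, then $F(k)=k$ and $C_k=\emptyset$. If $k$ is full, then

$$
C_k=D_k\cup C_{k-p}.
$$

To check this, let $1\le d<2h$. If $k-d$ is not full, then $F(k-d)=k-d>k-p\ge F(k)$. If it is full, the comparison is the same as that of $F(k-p-d)$ with $F(k-p)$.

Finally,

$$
Z_k=\{0\}\cup\Big(\big((Z_{k-1}+1)\cap[1,2h)\big)\setminus C_k\Big).
$$

All three updates take constant time, and we keep the masks for the last $O(p)$ indices. For $d<2h$, a minimizer on $[k-d,k]$ is $k-\max(Z_k\cap[0,d])$. A table of size $2^{2h}=O(p)$ evaluates this in constant time.

For longer ranges, divide the indices into chunks of $h$. For each recent chunk and each $t$ with $2^t\le2p/h$, store a minimizer over the $2^t$ chunks ending there. The entry for $t=0$ comes from a mask, and every other entry comes from two entries for $t-1$. A chunk has $O(h)$ entries. Compute them during the next chunk, a constant number per round. Keeping the last $O(p/h)$ chunks takes $O(p)$ space.

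A query range splits into a prefix of fewer than $h$ indices, whole chunks whose entries are ready, and a suffix of at most $2h$ indices. Two mask queries and two table entries answer it. ∎

## 7. All periods: proof of Theorem 3

After sorting and renaming the letters, assume $\sigma\le n$. For each length $p$, we will give the fragments of length $p$ integer names that are equal exactly when their Parikh vectors are equal. The names will be of size $O(n\log\sigma)$. One scan with an array of last occurrences then gives $\operatorname{pred}$, and Proposition 11, after alphabet reduction, lists the runs in $O(n)$ time per length.

Hierarchical naming for each length separately costs $O(n^2\log\sigma)$ in total. We save the logarithm by sharing work between lengths: a projection of $w$ with $k$ positions has only $O(k^2)$ fragments.

**The tree.** The root holds $w$. A node $v$ holds a nonempty word $w_v$ of length $n_v$, with a median letter $a_v$. Its children hold the subsequences of letters smaller than $a_v$ and larger than $a_v$, when these are nonempty. Each child has length at most $n_v/2$.

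The lengths at depth $d$ are at most $n/2^d$ and sum to at most $n$. A letter with $\nu$ occurrences appears in at most $1+\log_2(n/\nu)$ nodes. Using concavity of the logarithm for the second sum, we get

$$
\sum_vn_v^2\le2n^2,\qquad \sum_vn_v\le n(1+\log_2\sigma). \tag{5}
$$

At each node, store prefix counts of the letters smaller than, equal to and larger than $a_v$. With linear-time median selection, the construction takes $O(n\log\sigma)$ time and space.

**Naming a set of fragments.** Let $Q_v$ be a set of fragments of $w_v$, given as distinct pairs of endpoints. Project them to each child using the prefix counts, remove duplicate pairs by radix sort, and name the resulting sets recursively.

A fragment in $Q_v$ is now described by a triple: its name in the first child, its number of letters $a_v$, and its name in the second child. A missing child contributes $0$. Triples are equal exactly when Parikh vectors are equal. Radix sorting the triples gives names of size at most $|Q_v|$. Excluding recursion, this costs $O(n_v+|Q_v|)$ time and space.

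**Bands.** Let $\beta=1+\lceil\log_2\sigma\rceil$, and split the lengths $1,\dots,n$ into *bands* of at most $\beta$ consecutive values, all but the last of size $\beta$. For each band in turn, run the naming procedure at the root on all fragments whose lengths lie in the band, and then report the corresponding runs.

As a window of fixed length slides over $w$, its projection to $w_v$ changes at most $2n_v$ times. Hence $|Q_v|\le\beta(2n_v+1)$. The lengths $n_v$ at least halve along the recursion stack, so the space is $O(n\beta)$.

For the time bound, let $\pi_v(i)$ be the number of positions of $[0,i)$ retained in $w_v$. For $0\le s\le n_v$, the set $\pi_v^{-1}(s)$ is an interval of some size $g_s$, and $\sum_sg_s=n+1$.

The lengths of the fragments that project to a given pair $(s,t)$ lie in an interval of fewer than $g_s+g_t$ integers. So this pair belongs to $Q_v$ for at most $2+(g_s+g_t)/\beta$ bands. Summing over all pairs gives

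$$
\sum_{\text{bands}}\big(n_v+|Q_v|\big)=O\!\left(n_v^2+\frac{n\,n_v}{\beta}\right).
$$

By (5), the sum over all nodes is $O(n^2)$. ∎

## 8. Lower bounds: proof of Theorem 4

**(a)** Take the prefix of length $n$ of $aabbaabb\cdots$. For $q\ge0$, put $p=4q+1$ and $P=(2q+1,2q)$. Then $V_x=P$ exactly when $x\equiv0$ or $1\pmod4$. Three consecutive cores would start at three consecutive residues modulo $4$, which is impossible. So every $P$-periodic fragment has length at most $4p-2=16q+2$.

Every fragment $[4s,4s+16q+2)$ attains this length. It consists of a head of length $4q$, cores starting at residues $0$ and $1$, and a tail of length $4q$. The head and tail both have vector $(2q,2q)$. The fragment is therefore an abelian run. There are at least $n^2/128-O(n)$ pairs $s,q\ge0$ with $4s+16q+2\le n$, and they give distinct fragments.

**(b)** Put $m=p/2$, $P=(m,m)$ and $K=\lfloor n/p\rfloor-4\ge4$. Choose $t_0,\dots,t_{m-1}$ independently and uniformly from $\{1,\dots,K\}$.

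Form a prefix by concatenating rows $u=0,\dots,K$, each consisting of $m$ pairs of letters. Pair $s$ of row $u$ is $ab$ if $u<t_s$, and $ba$ otherwise. Let $Y$ be the memory state of the algorithm after this prefix. We show that any chosen $t_s$ can be recovered from $Y$.

Continue the input with $(ba)^sb$, reaching position $k=(K+1)p+2s+1$. Then append $a^mb^m\,b^ma^m$ and end the word. The continuation depends only on $s$, and the total length is $N=k+2p\le n$.

Let $H(i)$ be the number of $a$'s minus the number of $b$'s in $[0,i)$. Then $V_x=P$ exactly when $H(x)=H(x+p)$. Put $f=t_sp+2s+1$. On positions congruent to $k$ modulo $p$, the function $H$ equals $1$ before $f$ and $-1$ from $f$ onwards. Hence $f,f+p,\dots,N-p$ is a long chain with vector $P$. Its extent is $[L,N)$, where $f-p<L\le f$.

For $0<d<p$ we have $H(k+d)>-1>H(k+p+d)$, so $V_{k+d}\ne P$. Every $P$-factorization of a fragment containing $[k,N)$ must therefore have block $k$ as a core, and that fragment lies inside $[L,N)$. By Lemma 5, $[L,N)$ is the unique abelian run with period $P$ and right end $N$. Its left end determines $f$, and hence $t_s$.

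If the algorithm reports runs of all periods of norm $p$, we can still identify this one. The last core of any reported run with right end $N$ lies in the known suffix $[k,N)$, so its period can be read off.

Thus each $t_s$ can be recovered from $Y$ with probability at least $2/3$. Fano's inequality gives

$$
I(t_s;Y)\ge\tfrac23\log_2K-1\ge\tfrac16\log_2K.
$$

Since the $t_s$ are independent, the entropy of $Y$ is at least $\sum_sI(t_s;Y)\ge\frac m6\log_2K=\Omega(p\log(n/p))$. ∎
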